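\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\convdist}{\stackrel{d}{\longrightarrow}}
\newcommand{\convprob}{\stackrel{p}{\longrightarrow}}
\newcommand{\equidist}{\stackrel{d}{=}}

\title{Fires and clashes on a random multigraph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random multigraph, configuration model, threshold process, Skorokhod reflection}
\subjclass{60C05 (Primary); 60F17, 05C80 (Secondary)}

\begin{document}

\begin{abstract}
Goldschmidt and Krea\v{c}i\'{c} considered a fire spreading on a random multigraph with $n$ vertices of degree 3 and $\alpha(n)=o(n)$ vertices of degree 4. They found the joint limit law of the number of fires needed to burn the multigraph and the number of points at which two fronts meet, both when $\alpha(n)/\sqrt n$ converges and when it tends to infinity. We give a short proof of their theorem which treats the two regimes together. The order in which the edges burn turns out to be irrelevant. On a suitable clock, the number of fronts is then, up to a small error, an explicit Lipschitz function of a random walk, and one second moment bound controls the end of the process.
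\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}\label{sec:model}

Consider a finite multigraph in which every vertex has degree at least 2 and every edge has a positive length. Goldschmidt and Krea\v{c}i\'{c}~\cite{GK} introduced the following way of burning it. A fire is lit at a uniformly chosen point, and two \emph{fronts} travel away from that point at unit speed. A front ends when it reaches a vertex. The vertex may \emph{stop} the fire, in which case its degree falls by one, or \emph{pass it on}, in which case a new front sets off along each of its other remaining half-edges. A vertex of current degree 2 always passes the fire on, and any other vertex decides by tossing a fair coin. Two fronts which meet destroy one another, and this is called a \emph{clash}. Whenever no front is left, a new fire is lit at a uniform point of the unburnt part, until everything is burnt.

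Let $n$ be even and let $\alpha=\alpha(n)=o(n)$. Our multigraph is the configuration model with $n$ vertices of degree 3 and $\alpha$ of degree 4, so its edges come from a uniform pairing of the $3n+4\alpha$ half-edges. The lengths are independent standard exponential random variables. (Almost surely, no two fronts reach a vertex at the same instant.) Write $F^n$ and $C^n$ for the total numbers of fires and of clashes.

The limit is described by a standard Brownian motion $B$. For $a\ge0$ and $0\le s<1$, put
\begin{align*}
Y^a_s&=a-a(1-s)^{2/3}+\int_0^s\frac{dB_u}{(1-u)^{2/3}}, & K^a_s&=-\inf_{0\le u\le s}Y^a_u,\\
X^a_s&=(1-s)^{2/3}(Y^a_s+K^a_s), & L^a_s&=\int_0^s(1-u)^{2/3}\,dK^a_u .
\end{align*}
These processes are continuous, $X^a$ is non-negative, and $L^a$ is non-decreasing and constant on every interval on which $X^a>0$. By the product rule,
\begin{equation}\label{eq:sde}
X^a_s=B_s+\frac a2\left(1-(1-s)^{4/3}\right)-\int_0^s\frac{2X^a_u}{3(1-u)}\,du+L^a_s ,
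\end{equation}
which is the reflected stochastic differential equation of \cite{GK} in integral form. Set $L^a_1=\lim_{s\uparrow1}L^a_s$. Our purpose is to give a new proof of the main theorem of \cite{GK}.

\begin{thm}[Goldschmidt and Krea\v{c}i\'{c}]\label{thm:main}
Let $n\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha(n)/\sqrt n\to a\in[0,\infty)$, then
\[
\frac1{\sqrt n}(F^n,C^n)\convdist\left(\frac12L^a_1,\ \int_0^1\frac{X^a_s}{3(1-s)}\,ds\right).
\]
Almost surely, both co-ordinates of the limit are finite and $X^a_s\to0$ as $s\uparrow1$.
\item[(ii)] If $\alpha(n)/\sqrt n\to\infty$, then $F^n/\alpha(n)\convprob0$ and $C^n/\alpha(n)\convprob1/4$.
\end{itemize}
\end{thm}

\subsection{Motivation and earlier work}

The model comes from the greedy matching algorithm of Karp and Sipser~\cite{KS}. Run this algorithm on an Erd\H{o}s--R\'enyi graph with $N$ vertices and fixed average degree greater than $e$. Aronson, Frieze and Pittel~\cite{AFP} showed that the expected number of vertices left unmatched in its second phase is $N^{1/5}$ up to logarithmic factors, and conjectured that it is asymptotic to a constant times $N^{1/5}$. In \cite{GK}, the fire is proposed as a heuristic description of the last part of that phase, with $n$ of order $N^{2/5}$ and $\alpha$ of order $N^{1/5}$. We shall be concerned only with the fire.

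The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It contracts vertices of degree 2 as they appear, and uses properties of Dirichlet distributions to obtain a discrete-time Markov chain. The degree counts are handled by the differential equations method. Case (i) then rests on an invariance principle for reflected diffusions, and case (ii) on a separate fluid limit, with two couplings to control the time spent at zero. A further coupling and an excursion decomposition deal with the end of the process.

\subsection{Our analysis}

Three observations replace these arguments. First, once the coins are fixed, the set burnt by a given collection of fires does not depend on how the fronts move, and $C^n-F^n$ is a function of the coins alone. This removes the edge-lengths, makes contraction unnecessary, and leaves only the clashes to be counted. Second, if each half-edge is found at rate 1, then the vertices are hit independently of one another. Their net output of fronts is a random walk $S$, and the number of fronts is close to an explicit Lipschitz function of $S$. Third, clashes pull the number of fronts towards zero, and this gives a second moment bound valid at all times.

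Several ingredients are borrowed. From \cite{GK} we take the idea of revealing the pairing as it burns, the integrating factor which solves \eqref{eq:sde}, and the final passage from a truncated process to the whole one. An averaged form of our identity \eqref{eq:balance} also appears in Section~6 of that paper. The use of exponential clocks on half-edges, together with the Glivenko--Cantelli theorem, is due to Janson and Luczak~\cite{JLcore,JLgiant}, and Lemma~\ref{lem:order}(a) is the familiar fact that a peeling process, such as the one for the $k$-core, may be run in any order. The fronts behave like a queue with reneging, for which Ward and Glynn~\cite{WG} obtained reflected Ornstein--Uhlenbeck limits. Lemma~\ref{lem:reflect} is a variant of Skorokhod's reflection lemma of the kind used in that subject; see Reed, Ward and Zhan~\cite{RWZ}. We prove all of our lemmas, using only textbook results.

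Section~\ref{sec:chain} constructs the Markov chain and proves the moment bound. Section~\ref{sec:walk} finds the limit of $S$, and Section~\ref{sec:reflect} deduces the limit of the chain up to a fixed time. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:end}.

Throughout, we put $\beta=\sqrt n$ in case (i) and $\beta=\alpha$ in case (ii), so that $\beta\to\infty$ and $\sqrt n+\alpha=O(\beta)$. The letter $c$ denotes a constant which may change from line to line but depends only on the sequence $\alpha(\cdot)$. We write $\|w\|_T=\sup_{0\le t\le T}|w(t)|$. All of our limit processes are continuous, so convergence in distribution may be read in either the Skorokhod or the uniform sense.

\section{The Markov chain}\label{sec:chain}

\subsection{Removing the edge-lengths}

Toss all of the coins in advance. They give each vertex $v$, of initial degree $d_v$, a \emph{threshold} $\theta_v\in\{1,\dots,d_v-1\}$: the vertex stops the first $\theta_v-1$ fronts to reach it and passes on the next. Call a set $A$ of edges \emph{closed} if every vertex $v$ with at least $\theta_v$ half-edges in $A$ has all of its half-edges in $A$. Intersections of closed sets are closed, so every set of edges is contained in a smallest closed set, its \emph{closure}.

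\begin{lem}\label{lem:order}
Fix the multigraph and the thresholds, and let the fronts move at arbitrary speeds, reaching vertices one at a time.
\begin{itemize}
\item[(a)] Whenever no front is left, each edge is either wholly burnt or untouched, and the burnt edges form the closure of the set of edges on which fires have been lit.
\item[(b)] Once everything is burnt, the number of clashes minus the number of fires is $\frac12\sum_v(d_v-2\theta_v)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A front ends only at a vertex or on meeting another front, so no edge is left partly burnt. If $v$ has passed the fire on, then all of its edges are burnt. If it has not, then each burnt half-edge at $v$ has brought a front to $v$, so there are fewer than $\theta_v$ of them. Hence the burnt set is closed.

Now let $A$ be any closed set containing the edges on which fires have been lit. The fire first enters any other edge from a vertex $v$ which has already received fronts along $\theta_v$ half-edges. By induction on the order in which edges are touched, these half-edges lie in $A$, and therefore so does the new edge.

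(b) At the end, $v$ has $d_v>\theta_v$ burnt half-edges, so it has passed the fire on. It has thus absorbed $\theta_v$ fronts and emitted $d_v-\theta_v$. Each fire creates two fronts, each clash destroys two, and none remains.
\end{proof}

\begin{lem}\label{lem:uniform}
In the model of Section~\ref{sec:model}, let $e_j$ be the edge on which the $j$th fire is lit. Condition on the multigraph (without its lengths), the thresholds and $e_1,\dots,e_m$. If any edges are unburnt when the $m$th fire goes out, then $e_{m+1}$ is uniform among them.
\end{lem}

\begin{proof}
Let $A_j$ be the complement of the closure of $\{e_1,\dots,e_{j-1}\}$. By Lemma~\ref{lem:order}(a), this is the unburnt set just before the $j$th fire, whatever the lengths may be. Write $\lambda$ for length. Given the multigraph and the thresholds, a sequence $e_1,\dots,e_{m+1}$ with $e_j\in A_j$ for all $j$ has probability
\[
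\E{\prod_{j=1}^{m+1}\frac{\lambda(e_j)}{\lambda(A_j)}}.
\]
Any two candidates for $e_{m+1}$ lie in all of the sets $A_1\supseteq\dots\supseteq A_{m+1}$ and differ from $e_1,\dots,e_m$. Swapping their lengths preserves the law of $\lambda$ and turns the product for one candidate into the product for the other.
\end{proof}

Lemmas~\ref{lem:order}(a) and~\ref{lem:uniform} determine the law of the sequence $(e_j)$, and hence of $F^n$, given the multigraph and the thresholds. Lemma~\ref{lem:order}(b) then determines $C^n$. So \emph{the law of $(F^n,C^n)$ is unchanged if we light each fire on a uniformly chosen unburnt edge and move the fronts in any order we please.}

\subsection{Transition rates}

We move one front at a time, revealing the pairing and the coins only when they are needed. A half-edge is \emph{sleeping}, \emph{active} (a front is waiting on it) or \emph{dead}. Initially all are sleeping. Let $H$ and $X$ be the numbers of sleeping and active half-edges, and put $Z=(X-1)^+$. Each step selects a half-edge $h$, as follows.
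\begin{itemize}
\item If $X>0$, take the first active half-edge in some fixed order, reveal its partner $h$, and declare both dead. If $h$ was active, this is a clash. If $h$ was sleeping, the front \emph{hits} the vertex of $h$.
\item If $X=0$, choose a uniform sleeping half-edge $h$ and light a fire on its edge, which is a uniform unburnt edge. One of the two new fronts hits the vertex of $h$ at once. The other waits, so $h$ becomes active.
\end{itemize}
In either case, if the vertex which is hit passes the fire on, then all of its remaining sleeping half-edges become active.

Given the past, the half-edges which are not dead are uniformly paired. So in both cases $h$ is uniform among $H+Z$ candidates. We now let steps occur in continuous time at rate $H+Z$. Since $H+X$ is always even, this rate vanishes only when every half-edge is dead. The result is a Markov chain with finitely many states, in which
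\begin{equation}\label{eq:rates}
\text{each sleeping half-edge is selected at rate $1$, and clashes occur at rate $Z$.}
\end{equation}

Let $F(t)$ and $C(t)$ count the fires and clashes up to time $t$, so that $(F(\infty),C(\infty))\equidist(F^n,C^n)$. Define a process $S$, started from 0, which jumps only at hits. When a vertex of current degree $d$ is hit, $S$ jumps by $-1$ if the fire is stopped and by $d-2$ if it is passed on. The jump is therefore $0$ when $d=2$, uniform on $\{-1,1\}$ when $d=3$, and uniform on $\{-1,2\}$ when $d=4$. At a hit, $X$ makes the same jump as $S$, plus 2 if a fire has just been lit. At a clash, $X$ falls by 2. Hence
\begin{equation}\label{eq:balance}
X(t)=S(t)+2F(t)-2C(t).
\end{equation}
Note also that $X(\infty)=0$, and that $X\le4$ immediately after a step at which a fire is lit.

\subsection{A moment estimate}

By \eqref{eq:rates}, $M(t)=C(t)-\int_0^tZ(u)\,du$ is a martingale with $\E{M(t)^2}=\E{C(t)}$.

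\begin{lem}\label{lem:moment}
For all $T\ge0$,
\[
\E{C(\infty)-C(T)}\le c\beta e^{-T/4}\qquad\text{and}\qquad\E{\|M\|_T^2}\le c\beta .
\]
\end{lem}

\begin{proof}
Let $V(t)$ be the number of vertices of degree 4 which have not been hit by time $t$. By \eqref{eq:rates},
\[
\E{H(t)}\le(3n+4\alpha)e^{-t}\qquad\text{and}\qquad\E{V(t)^2}\le\alpha\,\E{V(t)}=\alpha^2e^{-4t}.
\]
We bound the drift of $Z^2$. Clashes occur at rate $Z$, and each lowers $Z^2$ by at least $Z$. A hit at which $S$ jumps by $j$ changes $Z^2$ by at most $2Zj+9$: the new value is at most $(Z+j)^2$ if $X>0$, and at most $9$ if $X=0$. Hits occur at total rate $H$. Those at current degree 4 occur at rate $4V$ and have $j$ of mean $1/2$, while for all others $j$ has mean 0. So the drift of $Z^2$ is at most
\[
-Z^2+4ZV+9H\le-\tfrac12Z^2+8V^2+9H .
\]
Thus $g(t)=\E{Z(t)^2}$ satisfies $g(0)=0$ and $g'(t)\le-\frac12g(t)+c\beta^2e^{-t}$, which gives $g(t)\le c\beta^2e^{-t/2}$. It follows that
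\[
\E{C(\infty)-C(T)}=\int_T^\infty\E{Z(t)}dt\le\int_T^\infty\sqrt{g(t)}\,dt\le c\beta e^{-T/4}.
\]
In particular $\E{C(\infty)}\le c\beta$, and the second bound follows from Doob's $L^2$ inequality.
\end{proof}

\section{Scaling limit for the driving walk}\label{sec:walk}

For $0\le t\le\infty$, define
\[
y(t)=\begin{cases}
B_{1-e^{-3t}}+\frac a2(1-e^{-4t})&\text{in case (i),}\\[2pt]
\frac12(1-e^{-4t})&\text{in case (ii).}
\end{cases}
\]

\begin{lem}\label{lem:walk}
As $n\to\infty$, $S/\beta\convdist y$ uniformly on $[0,\infty]$.
\end{lem}

\begin{proof}
For $d=3,4$, let $N_d(t)$ count the hits on vertices of current degree $d$ up to time $t$. Drawing the coins for these two kinds of hit from two i.i.d.\ sequences, we may write
\[
S(t)=W_3(N_3(t))+W_4(N_4(t)),
\]
where $W_3$ and $W_4$ are random walks whose steps are uniform on $\{-1,1\}$ and $\{-1,2\}$ respectively.

By \eqref{eq:rates}, a vertex of degree $d$ which has not yet been hit is hit at rate $d$, whatever the state of the rest of the chain. So the first hits on the vertices occur at independent exponential times, of rate 3 or 4. Now $N_3$ differs by at most $\alpha=o(n)$ from the number of first hits on the $n$ vertices of initial degree 3. By the Glivenko--Cantelli theorem, $N_3(t)/n\to1-e^{-3t}$ uniformly in probability. Donsker's theorem and the uniform continuity of $B$ on $[0,2]$ then give
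\[
W_3(N_3(t))/\sqrt n\convdist B_{1-e^{-3t}}\qquad\text{uniformly on }[0,\infty].
\]
Similarly, $N_4$ counts the first hits on the $\alpha$ vertices of degree 4. If $\alpha\to\infty$, then the Glivenko--Cantelli theorem and the strong law of large numbers give
\[
W_4(N_4(t))/\alpha\convprob\tfrac12(1-e^{-4t})\qquad\text{uniformly on }[0,\infty].
\]
Otherwise we are in case (i) with $a=0$, and $|W_4(N_4(t))|\le2\alpha=o(\beta)$. Since $(\sqrt n/\beta,\alpha/\beta)$ tends to $(1,a)$ in case (i) and to $(0,1)$ in case (ii), the lemma follows.
\end{proof}

\section{Scaling limit for the fronts and clashes}\label{sec:reflect}

\subsection{The reflection map}

For a c\`adl\`ag function $w$ on $[0,\infty)$ with $w(0)=0$, put
\[
\hat w(t)=e^{2t}w(t)-2\int_0^te^{2u}w(u)\,du,\qquad
\Gamma w(t)=e^{-2t}\Big(\hat w(t)-\inf_{0\le s\le t}\hat w(s)\Big).
\]
The map $w\mapsto\hat w$ is linear and $\|\hat w\|_t\le2e^{2t}\|w\|_t$. Consequently,
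\begin{equation}\label{eq:lip}
\Gamma(w/\beta)=(\Gamma w)/\beta\qquad\text{and}\qquad\|\Gamma w_1-\Gamma w_2\|_T\le4\|w_1-w_2\|_T .
\end{equation}

\begin{lem}\label{lem:reflect}
Let $\epsilon\ge0$. Let $q,w,p$ be c\`adl\`ag functions vanishing at $0$, with $q$ non-negative, $p$ non-decreasing and
\[
q(t)=w(t)-2\int_0^tq(u)\,du+p(t),\qquad t\ge0.
\]
Suppose that for every $t$ there is an $r\in[0,t]$ with $p(r)=p(t)$ and $q(r)\le\epsilon$. Then $0\le q-\Gamma w\le\epsilon$.
\end{lem}

\begin{proof}
Put $k(t)=\int_{(0,t]}e^{2u}\,dp(u)$. The product rule, applied to $e^{2t}(q(t)-w(t))$, gives
\[
e^{2t}q(t)=\hat w(t)+k(t).
\]
As $q\ge0$, we have $k(t)\ge k(s)\ge-\hat w(s)$ for all $s\le t$. On the other hand, $k(t)=k(r)\le\epsilon e^{2t}-\hat w(r)$. So $k(t)+\inf_{s\le t}\hat w(s)$ lies in $[0,\epsilon e^{2t}]$, and this quantity is $e^{2t}(q(t)-\Gamma w(t))$.
\end{proof}

\subsection{The limiting process}

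For $0\le t<\infty$, define
\[
(x(t),\ell(t))=\begin{cases}
\left(X^a_{1-e^{-3t}},\ L^a_{1-e^{-3t}}\right)&\text{in case (i),}\\[2pt]
\left(e^{-2t}-e^{-4t},\ 0\right)&\text{in case (ii).}
\end{cases}
\]
In both cases,
\begin{equation}\label{eq:limit}
x(t)=y(t)-2\int_0^tx(u)\,du+\ell(t).
\end{equation}
This is \eqref{eq:sde} with $s=1-e^{-3t}$ in case (i), and a direct calculation in case (ii). Lemma~\ref{lem:reflect}, with $\epsilon=0$ and $r$ the last zero of $x$ in $[0,t]$, shows that $x=\Gamma y$.

\begin{prop}\label{prop:compact}
Fix $T<\infty$. Then, jointly with the convergence in Lemma~\ref{lem:walk},
\[
\frac1\beta\big(X(t),C(t)\big)\convdist\left(x(t),\int_0^tx(u)\,du\right)\qquad\text{uniformly on }[0,T].
\]
\end{prop}

\begin{proof}
Let
\[
R(t)=2\int_0^tX(u)\,du-2C(t)=2\int_0^t\big(X(u)-Z(u)\big)\,du-2M(t).
\]
Since $0\le X-Z\le1$, Lemma~\ref{lem:moment} gives $\|R\|_T/\beta\convprob0$. We may rewrite \eqref{eq:balance} as
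\[
X(t)=(S+R)(t)-2\int_0^tX(u)\,du+2F(t).
\]
Apply Lemma~\ref{lem:reflect} with $\epsilon=4$, taking $r$ to be the last time in $[0,t]$ at which a fire is lit, or $r=0$ if there is none. Together with \eqref{eq:lip}, this gives
\[
\|X-\Gamma S\|_T\le4+4\|R\|_T .
\]
By Lemma~\ref{lem:walk}, \eqref{eq:lip} and the continuous mapping theorem, $X/\beta\convdist\Gamma y=x$ on $[0,T]$, jointly with $S/\beta\convdist y$. The claim for $C$ follows because $C(t)=\int_0^tX(u)\,du-R(t)/2$.
\end{proof}

\section{The end of the process}\label{sec:end}

We use the principle of accompanying laws \cite[Theorem 3.2]{Bill}, which says the following for random vectors. Suppose that $\xi_{n,T}\convdist\eta_T$ as $n\to\infty$ for each $T$, that $\eta_T\convdist\eta$ as $T\to\infty$, and that $\lim_{T\to\infty}\limsup_{n\to\infty}\Prob{|\xi_n-\xi_{n,T}|>\delta}=0$ for every $\delta>0$. Then $\xi_n\convdist\eta$.

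\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I=\int_0^\infty x(u)\,du$. By Proposition~\ref{prop:compact}, Fatou's lemma and Lemma~\ref{lem:moment},
\[
\E{\int_0^Tx(u)\,du}\le\liminf_{n\to\infty}\frac{\E{C(T)}}{\beta}\le c
\]
for every $T$. So $I<\infty$ almost surely. Now let $t\to\infty$ in \eqref{eq:limit}. As $\ell$ is non-decreasing, $x(t)$ has a limit in $[0,\infty]$, and this limit must be 0 because $I<\infty$. Hence
\begin{equation}\label{eq:ell}
\ell(\infty)=2I-y(\infty)<\infty\qquad\text{almost surely.}
\end{equation}

For each fixed $T$, Proposition~\ref{prop:compact} gives $(C(T),S(\infty))/\beta\convdist(\int_0^Tx(u)\,du,\,y(\infty))$. By Lemma~\ref{lem:moment} and Markov's inequality,
\[
\Prob{C(\infty)-C(T)>\delta\beta}\le ce^{-T/4}/\delta .
\]
The principle of accompanying laws therefore yields $(C(\infty),S(\infty))/\beta\convdist(I,y(\infty))$. Since $X(\infty)=0$, \eqref{eq:balance} gives $F(\infty)=C(\infty)-S(\infty)/2$. Using \eqref{eq:ell}, we conclude that
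\[
\frac1\beta(F^n,C^n)\convdist\left(\tfrac12\ell(\infty),\,I\right).
\]
In case (i), $\ell(\infty)=L^a_1$, and the substitution $s=1-e^{-3u}$ gives $I=\int_0^1\frac{X^a_s}{3(1-s)}\,ds$. In case (ii), $\ell(\infty)=0$ and $I=\frac12-\frac14=\frac14$.
\end{proof}

\begin{rem}
The law of the edge-lengths was used only through exchangeability and the absence of ties. The distribution of $(F^n,C^n)$ is therefore the same for i.i.d.\ lengths with any atomless law on $(0,\infty)$, and Theorem~\ref{thm:main} holds for all of these.
\end{rem}

\begin{rem}
In \cite{GK}, Theorem~\ref{thm:main} is deduced from a functional limit theorem for the discrete-time chain, which we have not needed. Its counterpart for our chain is that $(X,2F,C)/\beta\convdist(x,\ell,\int_0^\cdot x(u)\,du)$ uniformly on $[0,\infty]$. On $[0,T]$, this follows from Proposition~\ref{prop:compact} and \eqref{eq:balance}. For $t\ge T$, \eqref{eq:balance} gives
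\[
X(t)+2\big(F(\infty)-F(t)\big)=2\big(C(\infty)-C(t)\big)-\big(S(\infty)-S(t)\big).
\]
Both terms on the left are non-negative. By Lemmas~\ref{lem:moment} and~\ref{lem:walk}, the supremum over $t\ge T$ of the right-hand side, divided by $\beta$, tends to 0 in probability as $n\to\infty$ and then $T\to\infty$.
\end{rem}

\end{document}
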